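# Front pinning and the onset of spatial intermittency with travelling wave bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly coupled sine circle maps pass from a synchronized state to spatial intermittency with travelling wave (TW) bursts, although no eigenvalue of the one step stability matrix crosses the unit circle. We give a rigorous theory of this transition for couplings $0.925\le\epsilon\le0.99$ and random initial conditions in an explicit invariant region. There are three phases: synchronized, spatially intermittent and TW. The intermittent phase is the interval on which fronts between the other two are pinned. It has positive length and contains an explicit equal energy line, which matches the published transition points to within $2\times10^{-4}$. At onset the density of bursts vanishes between two power laws, and the Shannon entropy of the eigenvalue distribution has no jump. The one step eigenvalues never exceed $0.86$ after a short transient, but the two step multiplier of the critical front is exactly one.

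## 1. Introduction

In spatial intermittency (SI), laminar regions coexist with bursts which neither spread nor die. The coupled sine circle map lattice shows SI at the edge of its synchronized phase. Gupte and Jabeen [1] found numerically that when the bursts are travelling waves, the transition is missed by the usual stability criterion, but shows up as a jump in the Shannon entropy of the eigenvalue distribution. They conjectured that entropic characterizers are better signatures of transitions between ordered solutions. Later simulations classified this transition as first order [2], and traced the separate spreading transition to a crisis [3]. The uniform TW solution was analysed in [4]. To our knowledge, the position and the mechanism of the transition to TW bursts have not been derived.

We prove that this transition is the pinning of a front of temporal period two. We locate it, show that it is continuous on the infinite lattice, and determine which characterizers detect it. The price is a restriction on the initial conditions, stated in Section 2. No simulations are used.

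Several of the tools are known. The relevance of pinned fronts to intermittency goes back to Pomeau [5]. Comparison arguments, reduction to an active site, and the marginal eigenvalue at depinning appear in [6–8], and fronts of bistable maps are studied in [9]. Pinning is absent for some nonlinearities [8, 10], so it has to be proved for the model at hand. Our energy is that of Marcus and Westervelt [11], and its change under a shift is used as in the theory of coupled recursions [12, 13]. The growth argument of Section 4 is in the spirit of bootstrap percolation [14].

## 2. The model and its phases

The model, at nonlinearity $K=1$ and on sites $i\in\mathbb Z$, is

$$x_i^{t+1}=(1-\epsilon)f(x_i^t)+\frac\epsilon2\,[f(x_{i-1}^t)+f(x_{i+1}^t)]\pmod 1. \tag{1}$$

Here $f=\Omega+g$, $g(x)=x-s(x)$ and $s(x)=\sin(2\pi x)/2\pi$. We put $\delta=1-\epsilon$ and assume throughout that

$$0.01\le\delta\le0.075,\qquad 0\le\Omega\le\delta/2+0.003 .$$

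Let $I=[\delta/2-0.004,\ \delta/2+0.003]$. **The initial values are independent, uniform on $[0,1)$ at even sites, and uniform on $[0,1/4]$ at odd sites.** This selects one of the two phases of the TW.

Write $u_j^t=x_j^t$ when $j+t$ is even, and $v_j^t=x_j^t$ otherwise. Adding an independent copy of the lattice with the opposite parity, we obtain a map $T$ on sequences $z=(u_j,v_j)$:

$$u_j'=\Omega+\delta g(v_j)+\tfrac\epsilon2[g(u_{j-1})+g(u_{j+1})],\qquad v_j'=\Omega+\delta g(u_j)+\tfrac\epsilon2[g(v_{j-1})+g(v_{j+1})]. \tag{2}$$

The function $g$ is increasing, is convex on $[0,\frac12]$, and satisfies $g(1-x)=1-g(x)$. We use the following values.

| $x$ | 0.1 | 0.125 | 0.13 | 0.16 | 0.2 | 0.25 | 0.28 | 0.37 | 0.41 |
|---|---|---|---|---|---|---|---|---|---|
| $g(x)<$ | 0.0065 | 0.0125 | 0.014 | 0.0257 | 0.0487 | 0.0909 | 0.1237 | 0.254 | 0.3248 |

If $0\le u_j\le1$ and $0\le v_j\le\frac14$ for all $j$, then $u_j'<1$ and $v_j'\le0.1155+0.925\,g(\sup v)$. This region is therefore invariant, the reduction modulo one never acts in it, and $v_j\le0.13$ from the fifth step on. We work in this region, and take $v_j\le0.13$ except when discussing initial data.

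The map $T$ preserves the componentwise order and increases with $\Omega$. Its fixed points, which we call *frozen states*, are orbits of (1) of period one or two.

The first equation in (2) can be written as

$$u_j'=\tfrac\delta2+e_j+\tfrac\epsilon2[g(u_{j-1})+g(u_{j+1})],\qquad e_j=\Omega-\tfrac\delta2+\delta g(v_j). \tag{3}$$

This is symmetric under $(u,e)\to(1-u,-e)$. For $\Omega\in I$ we have $-0.004\le e_j\le0.003+0.014\delta$. Consequently

$$g(u_{j-1})+g(u_{j+1})\le Y\le1\quad\Longrightarrow\quad u_j'\le0.0416+0.4625\,Y. \tag{4}$$

For $\Omega\in I$ the same holds with $1-u$ in place of $u$.

By (4), a uniform bound $u\le0.37$ improves successively to $0.28$, $0.16$ and $0.1$, and $T$ is then a contraction. Such states converge exponentially to the synchronized state $z^S=(x^*,x^*)$, where $s(x^*)=\Omega$. For $\Omega\in I$, states with $u\ge0.63$ converge in the same way to a uniform state $z^W=(u^W,v^W)$ with $u^W\ge0.9$. This is the TW.

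Both states are stable throughout $I$, and their components increase with $\Omega$ at least at unit rate. Every frozen state lies between them. Its components lie in $[0.001,0.999]$, where $g'$ is bounded away from zero.

Define the energy density and the energy difference by

$$\mathcal E(u,v)=\frac{\sin^4\pi u+\sin^4\pi v}{2\pi^2}-\Omega\,[g(u)+g(v)]+\frac\delta2[g(u)-g(v)]^2,\qquad \Delta(\Omega)=\mathcal E(z^W)-\mathcal E(z^S).$$

The *Maxwell line* $\Omega_M(\epsilon)$ is the zero of $\Delta$. Near this line and for small $\delta$, we have $x^*=\delta/2$, $v^W=3\delta/2$ and $1-u^W=\delta/2$, up to $O(\delta^3)$. Substituting these with $g(x)=\frac{2\pi^2}3x^3+O(x^5)$ gives

$$\Omega_M=\frac\delta2-\frac{5\pi^2}{6}\,\delta^4+O(\delta^6). \tag{5}$$

Call site $i$ *laminar* if $x_i^t<\frac12$ for all large $t$. Call it a *TW site* if $x_i^t$ eventually alternates between $[0.9,1)$ and $[0,0.13]$.

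**Theorem 1.** *There are thresholds, continuous in $\epsilon$, with*

$$\delta/2-0.004<\Omega_c<\Omega_M<\Omega_+<\delta/2+0.003,$$

*such that the following hold almost surely.*

*(a) If $\Omega\le\Omega_c$, every site converges to $x^*$.*

*(b) If $\Omega_c<\Omega<\Omega_+$, laminar sites and TW sites both have positive density.*

*(c) If $\Omega>\Omega_+$, every site converges to the TW.*

*Moreover, there are $\beta_1\geq\beta_2>0$ such that, for small $\eta=\Omega-\Omega_c>0$,*

$$\eta^{\beta_1}\le\Pr(i\text{ is a TW site})\le\Pr(i\text{ is not laminar})\le\eta^{\beta_2}. \tag{6}$$

| $\epsilon$ | 0.9616 | 0.9496 | 0.9294 | 0.9254 |
|---|---|---|---|---|
| Reported $\Omega$ | 0.019 | 0.025 | 0.035 | 0.037 |
| First two terms of (5) | 0.01918 | 0.02515 | 0.03510 | 0.03705 |

*Table 1 compares points at which SI with TW bursts was reported in [1, 2] with the Maxwell line. No parameter is fitted.*

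Below, $c$ and $C$ denote positive constants, which can be taken uniform in $\epsilon$. We also use the Schur test in the following form. Let $A$ be symmetric and nonnegative, and let $D$ be positive and diagonal. If $ADw\le\gamma w$ for a positive vector $w$, then $\|D^{1/2}AD^{1/2}\|\le\gamma$ on $\ell^2$.

## 3. Pinned fronts

### 3.1 Reduction to one variable

In this section $\Omega\in I$. For $p\in J=[0.37,0.63]$, let $B_p$ be the set of states with $u_0=p$, all $v_j\in[0,0.13]$, and

$$u_{-1},\,1-u_1\in[0,0.41],\qquad u_{-2},\,1-u_2\in[0,0.2],\qquad u_{-j},\,1-u_j\in[0,0.1]\quad(j\ge3).$$

Let $T_p$ be $T$ followed by resetting $u_0$ to $p$.

**Lemma 1.** *$T_p$ maps $B_p$ into itself. It contracts by $\gamma=0.7$ in the supremum norm with weight $3/2$ at $u_{\pm2}$ and weight $1$ elsewhere.*

*Proof.* By (4), the three bounds become $0.4093$, $0.195$ and $0.068$. At $0.41$, $0.2$, $0.1$ and $0.13$, the derivative $g'$ is less than $1.845$, $0.691$, $0.191$ and $0.316$. The weighted row sums of the Jacobian are therefore less than $0.55$ at $u_{\pm1}$, $0.7$ at $u_{\pm2}$, $0.64$ at the other $u_j$, and $0.46$ at the $v_j$. ∎

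The fixed point $z(p,\Omega)$ of $T_p$ is smooth and nondecreasing in both arguments. Influence travels one site per step. Hence $z(p,\Omega)$ approaches $z^S$ on the left and $z^W$ on the right with error $O(\gamma^{|j|})$, and $\partial_pz$ decays at the same rate.

Define the force on the front, evaluated at $z(p,\Omega)$, by

$$F(p,\Omega)=u_0'-p .$$

Its zeros are pinned fronts, and $1\le\partial_\Omega F\le C$.

Let $(\sigma z)_j=z_{j+1}$. Equation (3) gives

$$u_{j-1}\le0.37\ \Rightarrow\ u_j'<0.63,\qquad u_{j+1}\ge0.63\ \Rightarrow\ u_j'>0.37. \tag{7}$$

Together with (4), this shows that

$$\sigma z(0.37,\Omega)\in B_{p'},\qquad \sigma^{-1}z(0.63,\Omega)\in B_{p''} \tag{8}$$

for some $p'\in[0.59,0.63)$ and $p''\in(0.37,0.41]$.

### 3.2 Location of the pinning interval

**Lemma 2.** *For every $p\in J$, $F$ is negative at the left end of $I$ and positive at the right end.*

*Proof.* Put $h=\epsilon/4$ and $\phi(x)=\frac\delta2+\frac\epsilon2g(x)$. For $w\in[0,h]$ and $k=h-w$, form a sequence $\psi$ with adjacent entries $\frac12-w$ and $\frac12+k$. Continue it to the left by $\psi_{j-1}=\phi(\psi_j)$, and to the right by $1-\psi_{j+1}=\phi(1-\psi_j)$. For each $p\in J$, a shift of one such sequence has $\psi_0=p$ and obeys the bounds of $B_p$.

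We claim that $\psi$ is stationary for (3) with $e=0$, up to residuals of modulus at most $0.0029$.

The entry $A(w)=\phi(\frac12-w)$ is convex and decreasing in $w$, with $A(0)=\frac14+\frac\delta4$. Since $g(\frac14+y)\le g(\frac14)+y+\pi y^2$,

$$A(h)=\phi(A(0))\le0.0455+0.58\delta\le0.089 .$$

Away from the two central entries, the residuals thus have modulus at most $\frac12g(0.089)<0.0024$. At the central entries they are $r(w)$ and $-r(k)$, where

$$r(w)=\tfrac\epsilon2[g(A)-g(k)]-\delta k=\delta w-\epsilon s(w)\sin\tfrac{\pi\delta}2+\tfrac\epsilon2[g(A)-g(A-q)]$$

and $q=\delta w+\frac\epsilon2g(w)$.

*Lower bound.* With $m=\pi\epsilon/2$, the second expression gives

$$-r\le\delta\max_w\,[m\,s(w)-w]=\frac{\delta}{2\pi}\left(\sqrt{m^2-1}-\arctan\sqrt{m^2-1}\right).$$

The maximum exceeds $0.038$, and its $\delta$-derivative is at least $-\frac14$. The product therefore increases with $\delta$. At $\delta=0.075$ it is less than $0.002894$.

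*Upper bound for $w\le0.13$.* Here $s(w)\ge0.892w$ and $\epsilon\sin(\pi\delta/2)\ge1.449\delta$. So

$$r\le-0.29\,\delta w+\tfrac12\left[\delta w+\tfrac12g(w)\right]g'(A).$$

On $[0,0.08]$ we have $g'(A)\le1.12$ and $g(w)\le0.0034$, giving $r<0.0026$. On $[0.08,0.13]$ we have $A\le0.1963$ and $g'(A)\le0.67$, giving $r<0.0028$.

*Upper bound for $w\ge0.13$.* Here $k\le0.12$. The inequality $A\le0.0455+0.58\delta+0.7k$ holds at $w=h$. It also holds at $w=0.13$, where $A\le0.127+0.374\delta$. By convexity it holds in between. Since $g'(x)\le2\pi^2x^2$,

$$r\le3.29\left[(0.0455+0.58\delta+0.7k)^3-k^3\right]-\delta k .$$

The right side is convex in $\delta$. At $\delta=0$ its maximum over $k$ is less than $0.0019$. At $\delta=0.075$ it is at most $0.00232+k(-0.0202+0.431k-2.16k^2)<0.0025$. This proves the claim.

At the left end of $I$, take the state $(\psi,\,v\equiv0.13)$. It has $e_j\le-0.00295$, so $T$ does not raise any component and strictly lowers $u_0$. Iterating $T_p$ shows that $z(p,\Omega)$ lies below this state, whence $F<0$. At the right end, the state $(\psi,\,v\equiv0)$ has $e_j=0.003$ and gives $F>0$ in the same way. ∎

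Each $p\in J$ therefore has a unique $\Omega(p)$ in the interior of $I$ with $F(p,\Omega(p))=0$. We define

$$\Omega_c=\min_{p\in J}\Omega(p),\qquad \Omega_+=\max_{p\in J}\Omega(p).$$

Both are continuous in $\epsilon$. By (8), both are attained in the interior of $J$.

### 3.3 The interval has positive length

**Lemma 3.** *If $F(\frac12,\Omega)=0$, then $\partial_pF(\frac12,\Omega)>0$.*

*Proof.* Regard the $e_j$ as given. With $u_0=\frac12$ held fixed, (3) is a monotone contraction. For $e\equiv0$ its fixed point obeys $u_{-j}=1-u_j$ and also satisfies the equation at site $0$. Hence, when $F=0$, the $e_j$ cannot all be positive or all be negative.

It follows that $\Omega\le\delta/2$, and then from (2) that $v_j\le0.125$. Therefore $|e_j|$ and $|e_i-e_j|$ are at most $0.0125\delta$.

Put $a_-=u_{-1}-\frac14$, $a_+=\frac34-u_1$, $b_-=u_{-2}$ and $b_+=1-u_2$. Then

$$a_\pm=\tfrac\delta4+\tfrac\epsilon2g(b_\pm)\mp e_{\pm1},\qquad b_\pm\ge\tfrac\delta2+\tfrac\epsilon2g(\tfrac14+a_\pm)\mp e_{\pm2}.$$

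A bar denotes the mean over the two signs. The error terms are at least $-0.0125\delta$, and their means are at least $-0.00625\delta$. We use $g(\frac14+a)\ge0.0908+a$, together with $g(x)\ge6.47x^3$ and $g'(x)\ge19.23x^2$ on $[0,0.0883]$. Successive substitution gives the following bounds.

1. We have $a_\pm\ge0.2375\delta$, and so $b_\pm\ge0.0454+0.55\delta$.
2. The inequality $(x+y)^3\ge\frac{27}4x^2y$ gives $g(b_\pm)\ge0.0495\delta$. So $a_\pm\ge0.2603\delta$ and $\bar a\ge0.2665\delta$.
3. Hence $\bar b\ge b:=0.0454+0.571\delta$. By convexity, $\bar a\ge0.24375\delta+3.235\,\epsilon b^3$, and the mean of $g'(b_\pm)$ is at least $19.23b^2$.
4. From $b_\pm\le0.2$ and (3) we get in turn $a_\pm\le0.043$, $b_\pm\le0.107$ and $a_\pm\le0.0234$. So $g'(u_{\pm1})=1+\sin2\pi a_\pm\ge1+6.26a_\pm$.

Let $P_\pm=\epsilon^2g'(u_{\pm1})$ and $X_\pm=P_\pm g'(u_{\pm2})/4$. These bounds yield

$$P_\pm\ge(1-\delta)^2(1+1.629\delta)\ge0.96,\qquad \bar P\ge(1-\delta)^2(1+1.5258\delta)+16b^3,\qquad \bar X\ge4.615b^2 .$$

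Now differentiate the equations for $z(p,\Omega)$. All derivatives are nonnegative, and $g'(\frac12)=2$. Hence $\partial_pv_0\ge2\delta$ and $\partial_pu_{\pm1}\ge\epsilon+X_\pm\,\partial_pu_{\pm1}$. Therefore

$$1+\partial_pF\ge\overline{P(1+X+X^2)}+2\delta^2g'(v_0).$$

Since $v_0\ge\Omega+\delta/2\ge0.9875\delta$, we obtain

$$\partial_pF\ge Q(\delta):=-0.4742\delta-2.052\delta^2+1.525\delta^3+37\delta^4+4.43b^2+16b^3+20b^4 .$$

For $\delta\ge0$ we have $Q''\ge Q''(0)>0.3$. Also $Q'(0.075)<0$ and $Q(0.075)>0.0013$. Thus $Q>0$ on $[0,0.075]$. ∎

**Lemma 4.** *$\Delta$ has exactly one zero $\Omega_M$ in $I$, and $\Omega_c<\Omega_M<\Omega_+$.*

*Proof.* Let $\Gamma(x)=\int_0^x(y-\Omega)g'(y)\,dy$ and

$$H(z)=\sum_j\Big\{\Gamma(u_j)+\Gamma(v_j)-\tfrac\epsilon2\big[g(u_j)g(u_{j+1})+g(v_j)g(v_{j+1})\big]-\delta g(u_j)g(v_j)\Big\}.$$

We use only differences of $H$ between states which tend exponentially to $z^S$ on the left and $z^W$ on the right. These converge when taken term by term. For a uniform state the summand is $\mathcal E$, so telescoping gives $H(\sigma z)-H(z)=\Delta$.

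Write the Jacobian of $T$ as $\mathcal AD$, with $\mathcal A$ symmetric and $D=\operatorname{diag}g'(z)$. In the variables $g(u_j),g(v_j)$, the gradient of $H$ is $z-Tz$ and its Hessian is $D^{-1}-\mathcal A$. By Lemma 1 and the Schur test, $H$ is convex on $B_p$ in these variables. Hence $z(p,\Omega)$ minimizes $H$ on $B_p$, and

$$\frac{d}{dp}H(z(p,\Omega))=-g'(p)F(p,\Omega).$$

Applying (8), we find

$$-\int_{0.37}^{p'}g'F\,dp\ \le\ \Delta\ \le\ -\int_{p''}^{0.63}g'F\,dp .$$

Now $F\le0$ at $\Omega_c$ and $F\ge0$ at $\Omega_+$. By Lemma 3, $F$ cannot vanish identically near $p=\frac12$. So $\Delta(\Omega_c)>0>\Delta(\Omega_+)$.

Finally, $z^S$ and $z^W$ are critical points of $\mathcal E$. Therefore $\Delta'=2g(x^*)-g(u^W)-g(v^W)<0$. ∎

### 3.4 The reported transition point

In [1], TW bursts appear at $\Omega=0.035$, $\epsilon=0.9294$. This point lies inside the pinning interval.

| $j$ | $\le-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $\ge3$ |
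|---|---|---|---|---|---|---|---|
| $u_j$ | 0.035 | 0.1222 | 0.32793 | 0.56 | 0.78698 | 0.9378 | 0.964 |
| $u_j'\ge$ | 0.035 | 0.12226 | 0.327932 | 0.56005 | 0.786983 | 0.93788 | 0.9641 |
| $v_j$ | 0.035 | 0.035 | 0.050 | 0.082 | 0.107 | 0.113 | 0.113 |
| $v_j'\ge$ | 0.035 | 0.035 | 0.05002 | 0.0827 | 0.1074 | 0.1134 | 0.1141 |

*Table 2 shows a state in $B_{0.56}$ and lower bounds for its image at these parameters. Each bound is a single substitution in (2).*

No component decreases and $u_0$ increases. Hence $F(0.56,0.035)>0$, which gives $\Omega_c<0.035$. At the same parameters, $x^*\approx0.03529$ and $z^W\approx(0.96481,0.11453)$, so $\Delta\approx6.7\times10^{-5}>0$. Thus $\Omega_c<0.035<\Omega_M$.

## 4. Random initial conditions

### 4.1 The edge of a frozen burst

**Lemma 5.** *Let $z$ be a frozen state at $\Omega\in I$, let $p=u_0$, and let $7\le\ell\le\infty$.*

*(i) Suppose $u_j\le0.37$ for $-\ell\le j<0$, and $p\ge0.37$. Then $p\in J$. With $\hat z=z(p,\Omega)$, we have $z_j\le\hat z_j+C\gamma^\ell$ for $j\ge-1$, and*

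$$F(p,\Omega)\ge c^k(\hat u_k-u_k)-C\gamma^\ell\qquad(k\ge1).$$

*(ii) Suppose $u_j\ge0.63$ for $0<j\le\ell$, and $p\le0.63$. Then $p\in J$ and $F(p,\Omega)\le C\gamma^\ell$.*

*Proof.* In both cases $p\in J$ by (7).

In case (i), repeated use of (4) shows that $z$ obeys the bounds of $B_p$ on $[-\ell+3,-1]$. So some element of $B_p$ dominates $z$ on $[-\ell+3,\infty)$. Apply $T_p$, which fixes $z$, a total of $\ell-4$ times. Lemma 1 gives the first inequality.

Put $d_j=\hat u_j-u_j$ for $j\ge1$, and $d_0=F$. Subtract the equations for $z$ from those for $\hat z$, and use the lower bound on $g'$. This gives $d_j\ge c\,d_{j+1}-C\gamma^\ell$ for $j\ge0$, with $c\le\frac12$. Iteration gives the second inequality.

In case (ii), the reflected argument gives $z_j\ge\hat z_j-C\gamma^\ell$ for $j\le1$. Subtracting the equations at site $0$ gives the bound on $F$. ∎

Let $\Omega=\Omega_c+\eta$, so that $F\le C\eta$. In case (i), $u_k\le0.37$ implies $\hat u_k-u_k\ge0.22$, and hence $0.22\,c^k\le C(\eta+\gamma^\ell)$. So there is a $\kappa\in(0,1)$ such that, for large $\ell$ and small $\eta$,

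$$u_k>0.37\quad\text{for }1\le k\le\kappa\min\{\ell,\log(1/\eta)\}. \tag{9}$$

In words, a frozen burst next to a long laminar stretch must itself be long.

### 4.2 Permanent bursts and permanent laminar sites

*Bursts.* Let $\Omega=\Omega_c+\eta$ with $\eta>0$. Let $z$ be a pinned front at $\Omega_c$, and set $z^b_j=z_{m-|j|}$. Then $Tz^b=z^b+\eta$, apart from an error $O(\gamma^m)$ at $j=0$. So $Tz^b\ge z^b$ for a suitable $m=O(\log(1/\eta))$, with $m\ge3$.

We have $z^b\le z^W(\Omega_c)$ everywhere. Also $z^b\le z^S(\Omega_c)+\eta/2$ outside a block of length $O(\log(1/\eta))$.

After $n=O(\log(1/\eta))$ steps, every orbit exceeds $z^S(\Omega)-\eta/2\ge z^S(\Omega_c)+\eta/2$. Suppose that initially $u_j\ge0.9$ on the block enlarged by $n$ sites at each end. Then after $n$ steps the orbit also exceeds $z^W(\Omega_c)$ on the block. It therefore dominates $z^b$ from then on, and site $0$ is a TW site.

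This initial event has probability $10^{-O(\log(1/\eta))}$, which proves the lower bound in (6).

*Walls.* Fix $\Omega_1\in I$ with $\Omega_1<\Omega_+$. Let $z$ be a pinned front at $\Omega_+$, and set $z^h_j=z_{|j|-m}$. For large $m$, the same calculation gives $Tz^h\le z^h$ for all $\Omega\le\Omega_1$.

Call a site a *wall* if all initial values of $u$ and $v$ within distance $m_1$ of it are at most $0.001$. Choose a large $n$, and then $m_1$ much larger, both depending on $\Omega_1$.

Suppose that $0$ is a wall. After $n$ steps the orbit is below $z^S(\Omega_1)\le z^h$ for $|j|\le m_1-n$. Elsewhere it is below $z^W(\Omega_1)+C\gamma^n\le z^h$. It then stays below $z^h$, so that $u_0\le0.2$ for ever.

Both events have positive probability. The ergodic theorem now gives part (b) of Theorem 1.

### 4.3 The two thresholds

*The lower threshold.* Fix $\Omega_1=(\Omega_c+\Omega_+)/2$, and let $\Omega=\Omega_c+\eta\le\Omega_1$.

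The componentwise upper limit $z^+$ of the orbit satisfies $Tz^+\ge z^+$. Its iterates increase to a frozen state $z^\infty$. This state lies below the profile $z^h$ of every wall, so $u^\infty\le0.2$ at walls. We show that

$$\Pr(u_0^\infty>0.37)\le\eta^{\beta_2}. \tag{10}$$

Walls depend on a bounded range of initial data. Hence $L$ given consecutive sites are all walls with probability at least $e^{-CL}$, and contain no wall with probability at most $Ce^{-c_0L}$, for some $c_0>0$.

Put $n=\log(1/\eta)$ and $\ell=\lceil\sqrt n\,\rceil$. Call $y$ a *seed* if:

- the $\ell$ sites immediately to its left are walls;
- no wall-free run of length $\kappa\ell$ begins in $[y,y+n]$.

Both conditions are decreasing events in the initial data, and the second has probability tending to one. Harris's inequality [15] states that decreasing events of independent variables are positively correlated. A site is therefore a seed with probability at least $e^{-C\sqrt n}$. For small $\eta$, sites spaced $3n$ apart are seeds independently.

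Let $R=\eta^{-c_0\kappa/2}$. The probability that $[-R,0]$ contains no seed is smaller than any power of $\eta$. The probability that a wall-free run of length $\kappa n$ begins in $[-R,0]$ is at most $C\eta^{c_0\kappa/2}$.

Suppose that neither exception occurs, and let $y\in[-R,0]$ be a seed. Assume that $u^\infty$ exceeds $0.37$ somewhere in $[y,0]$, and let $i$ be the first such site.

- If $i\le y+n$, then (9) gives a wall-free run of length $\kappa\ell$ beginning at $i$. This contradicts the definition of a seed.
- If $i>y+n$, then (9) gives a wall-free run of length $\kappa n$, which has been excluded.

This proves (10), and with it the upper bound in (6).

Orbits increase with $\Omega$. Letting $\eta\to0$ in (10), we find that for $\Omega\le\Omega_c$, almost surely $u_j^+\le0.37$ at every site. Then $z^+\le\lim T^nz^+=z^S$. The lower limit of every orbit is at least $z^S$, so (a) follows.

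*The upper threshold.* Let $\Omega>\Omega_+$. The iterates of the lower limit of the orbit decrease to a frozen state which dominates every permanent burst. Almost surely this state has arbitrarily long runs with $u\ge0.9$ to the right of any site.

If some $u_j<0.63$, take the last such site before a run of length $\ell$. Lemma 5(ii) gives $\Omega-\Omega_+\le F\le C\gamma^\ell$, which is false for large $\ell$. Hence $u\ge0.63$ everywhere, and the frozen state is $z^W$. The upper limit of the orbit is at most $z^W$. This proves (c) and completes the proof of Theorem 1. ∎

## 5. Dynamic characterizers

The one step stability matrix of (1) is $M_t=AD_t$, where $A$ is the coupling matrix and $D_t=\operatorname{diag}f'(x_i^t)$. Its spectrum is that of the symmetric matrix $D_t^{1/2}AD_t^{1/2}$. For the synchronized state the largest eigenvalue is $\lambda^*=f'(x^*)<0.033$.

Let $\nu_t$ be the limit of the mean eigenvalue distribution on rings of even size $N\to\infty$. Its $k$-th moment is $\frac12\mathbb E[(M_t^k)_{00}+(M_t^k)_{11}]$. Fix any finite set of bins, and let $S_t(\Omega)$ be the Shannon entropy of the bin probabilities. Let $S^*(\Omega)$ be the same quantity for the synchronized state.

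For a frozen state $z$, let $\mu(z)$ be the spectral radius of the two step matrix $M_1M_0$.

**Theorem 2.**

*(a) For $t\ge5$, the spectrum of $M_t$ lies in $[-0.86,0.86]$ in all three phases.*

*(b) The entropy has no jump at the transition:*

$$\lim_{\Omega\to\Omega_c}\ \limsup_{t\to\infty}\,|S_t(\Omega)-S^*(\Omega_c)|=0 .$$

*(c) The largest eigenvalue does jump. For $\Omega_c<\Omega<\Omega_+$, almost surely the top of the spectrum exceeds $3\lambda^*$ for every sitewise limit point of the orbit.*

*(d) A pinned front at $\Omega_c$ has $\mu=1$, with a positive localized eigenvector. Further, let $z^{(n)}$ be frozen states at $\Omega_n\to\Omega_c$, each having a site with $u\ge0.37$ next to $\ell_n\to\infty$ consecutive sites with $u\le0.37$. Then $\liminf\mu(z^{(n)})\ge1$. In particular, if these states are linearly stable, their multipliers tend to one.*

*Proof.* (a) We have $f'\le2$ at $u$-sites and $f'\le0.316$ at $v$-sites. Give these sites weights $1$ and $2.4$. The weighted row sums of $M_t$ are at most $2\delta+0.759\epsilon$ and $0.316\delta+0.834\epsilon$. Both are less than $0.86$, and the Schur test applies.

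(b) Let $\Omega=\Omega_c+\eta$. By (10), $u^\infty\le0.37$ on $[-k,k]$ with probability at least $1-(2k+1)\eta^{\beta_2}$. On this event, $z_0^\infty\le z^S+C\gamma^k$. The lower limit of the orbit is at least $z^S$. Hence

$$\limsup_{t\to\infty}\mathbb E|x_i^t-x^*(\Omega_c)|\to0\quad\text{as }\Omega\downarrow\Omega_c .$$

For $\Omega\uparrow\Omega_c$ the same follows from Theorem 1(a).

Each moment of $\nu_t$ is the mean of a Lipschitz function of finitely many sites. The moments therefore converge to those of $\lambda^*(\delta+\epsilon\cos\theta)$, with $\theta$ uniform. This law has no atoms, and all the supports lie in $[-2,2]$. So the bin probabilities converge, and with them the entropy.

(c) A limit point contains $u$-sites with $u\le0.2$ and $u$-sites with $u\ge0.9$. By (2), $|u_j-u_{j+2}|\le\epsilon/2+0.014\delta<\frac12$. Some $u$-site therefore lies in $[\frac14,\frac34]$, where $f'\ge1$. Its two neighbours lie in $[x^*,0.13]$, where $f'\ge\lambda^*$. Restricting the symmetric matrix to these three sites shows that the top of its spectrum is at least $\epsilon\sqrt{\lambda^*/2}>3\lambda^*$.

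(d) Let $\mathcal AD$ be the Jacobian of $T$ at a frozen state. Its square splits into the blocks $M_1M_0$ and $M_0M_1$. Hence $\mu=\|D^{1/2}\mathcal AD^{1/2}\|^2$.

By (8), a front $z(p,\Omega_c)$ with $F=0$ can be shifted so that $p$ is an interior minimum of $\Omega(p)$. There $\partial_pF=0$. Differentiating the equations for $z(p,\Omega)$ then gives $\mathcal AD\,\partial_pz=\partial_pz$. The vector $\partial_pz$ is positive and decays exponentially, so the Schur test gives $\mu=1$.

For the second statement, shift and reflect each $z^{(n)}$ so that Lemma 5(i) applies. Any subsequence has a further subsequence converging sitewise to a frozen state $z$ at $\Omega_c$, to which the lemma applies with $\ell=\infty$. It gives

$$0\ge F\ge c^k(\hat u_k-u_k)\ge0\qquad(k\ge1).$$

Thus $F=0$ and $z\in B_p$, so $z$ is a critical front. The operator norm is lower semicontinuous under entrywise convergence, which completes the proof. ∎

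States of the kind considered in (d) exist throughout the intermittent phase: $z^\infty$ is one.

## 6. Discussion

The onset of SI with TW bursts is a pinning transition between two stable phases. The synchronized state itself does not bifurcate. A front between the two phases first becomes stationary at $\Omega_c$, below the point where their energies are equal, and it does so with multiplier one.

The one step matrix misses this for a simple reason. It pairs the large slope at a $u$-site with the small slopes of its neighbours at the same time. A perturbation of the front instead passes from one $u$-site to another at the next time. The usual criterion works once it is applied over a full period.

Of the signatures proposed in [1], the jump in the largest eigenvalue survives on the infinite lattice. The jump in the entropy at onset does not, and the burst density is continuous there as well. For the ensemble treated here, this contradicts the first order description in [2] and the entropic conjecture of [1], read as predicting a jump at onset. The constants are uniform in $\epsilon$, so the conclusion is the same when the threshold is crossed by varying $\epsilon$. We do not exclude a steep rise, or jumps, above the threshold, which a scan in finite steps could not separate from the onset.

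The results have three limits. The simulations in [1, 2] do not restrict the odd sites to $[0,\frac14]$. Both phases of the TW then occur and the reduction modulo one acts, and we have not proved the statistical statements in that setting. The definitions of the thresholds and Theorem 2(d) do not depend on the ensemble. Next, the general bounds on the thresholds in Theorem 1 are much wider than the agreement seen in Table 1. Finally, quasi-periodic bursts and the directed percolation regime are not treated.
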